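\documentclass[12pt,a4paper]{amsart}

\usepackage[hmargin=2cm,vmargin=2cm]{geometry}
\usepackage{amsmath,amssymb}

\def\mcY{{\mathcal Y}}
\def\mbZ{{\mathbb Z}}
\def\mbC{{\mathbb C}}
\def\mbF{{\mathbb F}}
\def\mbQ{{\mathbb Q}}

\newcommand*{\Hilb}[1]{(\mbC^2)^{[#1]}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title[Quasihomogeneous Hilbert schemes and linear algebra]{The Betti numbers of the quasihomogeneous Hilbert schemes via linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of the product formula of Buryak, Feigin and Nakajima for the Betti numbers of the quasihomogeneous Hilbert schemes. Taking orthogonal complements shows that the count of graded ideals over a finite field is the same for all cores of Young diagrams. For a suitable large core this count can be read off the abacus.
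\end{abstract}

\maketitle

\section{INTRODUCTION}

Let $\Hilb{n}$ be the Hilbert scheme whose points are the ideals of colength $n$ in $\mbC[x,y]$. Its Betti numbers were found by Ellingsrud and Str{\o}mme \cite{EllStr}. The torus $(\mbC^*)^2$ acts on it by rescaling $x$ and $y$, and we are concerned with the fixed points of the subgroups
$$
T_{\alpha,\beta}=\{(t^\alpha,t^\beta)\mid t\in\mbC^*\},\qquad
\Gamma_m=\{(\zeta,\zeta^{-1})\mid\zeta^m=1\}.
$$
For a variety $X$ put $P^{BM}_q(X)=\sum_i\dim H_i^{BM}(X;\mbQ)q^{i/2}$, where $H^{BM}_*$ is Borel--Moore homology. The following is the main theorem of Buryak, Feigin and Nakajima \cite[Theorem 1.2]{BFN}.

\begin{theorem}\label{main}
Let $\alpha,\beta\ge 0$ be integers with $m=\alpha+\beta\ge 1$. Then
\begin{gather}\label{eq:main}
\sum_{n\ge 0}P^{BM}_q\left(\left(\Hilb{n}\right)^{T_{\alpha,\beta}\times\Gamma_m}\right)t^n
=\prod_{\substack{i\ge 1\\ m\nmid i}}\frac{1}{1-t^i}\prod_{i\ge 1}\frac{1}{1-qt^{mi}}.
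\end{gather}
\end{theorem}

For positive coprime $\alpha$ and $\beta$ the group $\Gamma_m$ lies in $T_{\alpha,\beta}$, and the fixed point set is the quasihomogeneous Hilbert scheme. It is compact, so \eqref{eq:main} gives its ordinary Betti numbers. This case was conjectured in \cite{Bur} and first proved in \cite{BurFei}.

The theorem has a combinatorial form. For a box $s$ of a Young diagram $Y$, let $l(s)$ be the number of boxes to the right of $s$ and $a(s)$ the number of boxes above it. Put
$$
h(Y)=\#\{s\in Y\mid (l(s),a(s)+1)=(k\beta,k\alpha)\text{ for some integer }k\ge 1\}.
$$
This is the statistic $h_{\alpha,\beta}$ of \cite{BFN}. Theorem~\ref{main} and Lemma~\ref{cells} below give \cite[Corollary 1.3]{BFN}:

\begin{corollary}\label{comb}
If $\alpha\ge 1$, then $\sum_Yq^{h(Y)}t^{|Y|}$ equals the right-hand side of \eqref{eq:main}.
\end{corollary}

The condition $\alpha\ge1$ is needed in the corollary, because $h$ vanishes for $\alpha=0$.

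The proof in \cite{BFN} rests on the smoothness of $\Hilb{n}$, its symplectic form, the Bia{\l}ynicki-Birula theorem, and the power structure over the Grothendieck ring of varieties. Vidalis \cite{Vid} gave a combinatorial, but much longer, proof of Corollary~\ref{comb} by refining the bijections of Loehr and Warrington \cite{LoeWar}. Both proofs move the pair $(\alpha,\beta)$ to an extreme position.

The proof given here needs none of these tools. We keep $(\alpha,\beta)$ fixed and move the $m$-core of the diagram instead. There are three steps. Deleting one column at a time, we see that the graded ideals with diagram $Y$ form an affine space of dimension $h(Y)$ over any field. Next, we replace one component of an ideal by an orthogonal complement, and conclude that all cores contribute the same series up to a power of $t$. Finally, for a suitable large core, $h(Y)$ is the number of rows in one diagram of the $m$-quotient.

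Each step has a precedent. Explicit cells of this kind are well known, see \cite{IarYam,ConVal}. The second step is an elementary version of the Grassmannian construction at one vertex of a quiver and of the Weyl group symmetry of quiver varieties, see \cite{Nak,Lus}. The sum is split according to cores already in \cite{BurFei}, and the formula for a single core that we obtain on the way is contained in \cite{Vid}. The third step is closest to the work of Huang, Senger, Wear and Wu \cite{HSWW}. They treated large $2$-cores for $\alpha=\beta=1$, gave an analogue for $m$-cores, and left arbitrary cores as a conjecture. Our point is that linear algebra reduces the whole theorem to this easy case.

\subsection{\it Organization of the paper}

Section~\ref{section:prelim} lists the textbook facts that we use. Theorem~\ref{main} is proved in Section~\ref{section:proof}.

\section{YOUNG DIAGRAMS AND IDEALS}\label{section:prelim}

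Let $\mcY$ be the set of Young diagrams. The diagram with row lengths $\lambda_0\ge\lambda_1\ge\ldots$ consists of the boxes $(i,j)$ with $0\le i<\lambda_j$. We identify the box $(i,j)$ with the monomial $x^iy^j$, and call $i-j$ modulo $m$ its \emph{colour}.

\subsection{\it The abacus}

We recall the construction from \cite[Section 2.7]{JamKer}. The elements of the set $S(Y)=\{\lambda_j-j\mid j\ge 0\}$ are called \emph{beads}, and the other integers are called \emph{gaps}. They label, respectively, the vertical and the horizontal steps of the boundary of $Y$. Adding a box $(i,j)$ moves a bead from $i-j$ to $i-j+1$. The boxes $s\in Y$ correspond bijectively to the pairs $p<p'$ formed by a gap $p$ and a bead $p'$, and
\begin{gather}\label{eq:hook}
\text{the interval $(p,p']$ contains $l(s)$ gaps and $a(s)+1$ beads.}
\end{gather}
A set obtained from $\mbZ_{\le 0}$ by adding $k$ integers and removing $k'$ integers is the translate $(k-k')+S(Y)$ for a unique $Y\in\mcY$.

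We say that the integer $c+m(v-1)$, where $1\le c\le m$, lies on \emph{runner} $c$ at \emph{level} $v$. The levels of the beads of $Y$ on runner $c$ form a set $b_c+S(Y_c)$. This gives a bijection
$$
\mcY\to\Lambda\times\mcY^m,\quad Y\mapsto(b;Y_1,\ldots,Y_m),\qquad
\Lambda=\{b\in\mbZ^m\mid b_1+\ldots+b_m=0\}.
$$
The tuple $(Y_1,\ldots,Y_m)$ is the $m$-quotient of $Y$. The diagram corresponding to $(b;\emptyset,\ldots,\emptyset)$ is the $m$-core, and we denote its size by $e(b)$. If $Y$ has $n_c$ boxes of colour $c$, then
\begin{gather}\label{eq:abacus}
|Y|=e(b)+m\sum_{c=1}^m|Y_c|,\qquad b_c=n_{c-1}-n_c.
\end{gather}
Indeed, adding a box to $Y_c$ advances a bead by $m$, and adding a box of colour $c$ to $Y$ transfers a bead from runner $c$ to runner $c+1$. Here and below the index $c$ is read modulo $m$.

\subsection{\it Leading monomials}

Let $K$ be a field and $R=K[x,y]$. Order the monomials first by the exponent of $y$ and then by the exponent of $x$. Let $I\subset R$ be an ideal of finite colength. The monomials that are not leading monomials of elements of $I$ form a Young diagram $Y(I)$, which is a basis of $R/I$. For each monomial $u\notin Y(I)$ there is therefore a unique element
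$$
f_u(I)=u+(\text{a linear combination of the monomials of }Y(I))\in I.
$$
Its leading monomial is $u$, and these elements form a basis of $I$.

\subsection{\it Charts and cells}\label{subsection:charts}

The ideals $I\in\Hilb{n}$ for which a given diagram $Y$ is a basis of $\mbC[x,y]/I$ form an open set. The matrices of multiplication by $x$ and $y$ in this basis embed it in an affine space, and the coefficients of the expansion of any monomial in this basis are regular functions on it \cite[Section 18.1]{MilStu}.

If $\emptyset=X^0\subset X^1\subset\ldots\subset X^k=X$ are closed subvarieties with $X^i\setminus X^{i-1}\cong\mbC^{d_i}$, then $P_q^{BM}(X)=\sum_iq^{d_i}$. This follows from the long exact sequence, since all odd groups vanish.

\section{PROOF OF THEOREM \ref{main}}\label{section:proof}

Exchanging $x$ and $y$ if necessary, we assume that $\alpha\ge 1$. Grade $R$ by the group $\mbZ^2/\mbZ(\beta,-\alpha)$, the degree of $x^iy^j$ being the class of $(i,j)$. A character $t_1^it_2^j$ is trivial on $T_{\alpha,\beta}$ and on $\Gamma_m$ exactly when $\alpha i+\beta j=0$ and $m\mid i-j$, that is, when $(i,j)\in\mbZ(\beta,-\alpha)$. Hence the fixed point set
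$$
X_n=\left(\Hilb{n}\right)^{T_{\alpha,\beta}\times\Gamma_m}
$$
consists of the graded ideals of colength $n$. Let $C_Y$ be the set of graded ideals $I\subset R$ with $Y(I)=Y$. For $b\in\Lambda$ put
$$
F_b=\sum_{Y:\ b(Y)=b}q^{h(Y)}t^{|Y|-e(b)}\in\mbZ[q][[t]].
$$
By \eqref{eq:abacus}, the coefficient of $t^0$ in $F_b$ is a power of $q$.

\begin{lemma}\label{cells}
Over any field $K$ the set $C_Y$ is in bijection with $K^{h(Y)}$. Moreover,
$$
P_q^{BM}(X_n)=\sum_{|Y|=n}q^{h(Y)}.
$$
\end{lemma}

\begin{lemma}\label{reflection}
The series $F_b$ is the same for all $b\in\Lambda$.
\end{lemma}

\begin{lemma}\label{far}
Suppose that $b_c-b_{c+1}\ge 2N$ for $1\le c<m$, and that $|Y_c|\le N$ for all $c$. Then $h(Y)$ is the number of rows of $Y_\alpha$.
\end{lemma}

Let us first deduce the theorem. By Lemma~\ref{reflection}, we may compute $F_b$ up to order $t^{mN}$ at the point $b_c=N(m+1-2c)$. There, by Lemma~\ref{far}, we are counting $m$-tuples of diagrams by their total size and by the number of rows of $Y_\alpha$. Since $N$ is arbitrary,
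$$
F_b=\prod_{i\ge 1}\frac{1}{(1-t^{mi})^{m-1}(1-qt^{mi})}\qquad\text{for all }b\in\Lambda.
$$
By Lemma~\ref{cells}, the left-hand side of \eqref{eq:main} is $\sum_bt^{e(b)}F_b$. Thus both sides of \eqref{eq:main} become independent of $q$ after multiplication by $\prod_i(1-qt^{mi})$. At $q=1$ both sides equal $\sum_Yt^{|Y|}$, and \eqref{eq:main} follows.

\begin{proof}[Proof of Lemma \ref{cells}]
We use induction on $|Y|$, starting from $C_\emptyset=\{R\}$. Let $Y$ have $r\ge1$ rows, and let $Y'=\{u\mid xu\in Y\}$ be the diagram obtained by deleting its first column. As a set of monomials, $Y$ is the disjoint union of $Y'$ and the row ends $x^{\lambda_j-1}y^j$, $0\le j<r$. Let $E$ be the set of row ends having the same degree as $y^r$. The box $(0,j)$ has $(l,a+1)=(\lambda_j-1,r-j)$, so $|E|=h(Y)-h(Y')$. We claim that
\begin{gather}\label{eq:map}
(J,z)\mapsto I=xJ+K[y]f,\qquad\text{where}\quad f=f_{y^r}(J)+\sum_{u\in E}z_uf_u(J),
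\end{gather}
is a bijection from $C_{Y'}\times K^E$ to $C_Y$.

The elements $f_u$ of a graded ideal are homogeneous, by their uniqueness. So $f$ is a homogeneous element of $J$, and $I$ is a graded ideal. It is spanned by the polynomials $xf_u(J)$, $u\notin Y'$, and $y^kf$, $k\ge 0$. Their leading monomials $xu$ and $y^{r+k}$ run once through the complement of $Y$. Hence $I\in C_Y$, and
\begin{gather}\label{eq:coordinates}
f_{xu}(I)=xf_u(J)\quad(u\notin Y'),\qquad f_{y^r}(I)=f.
\end{gather}
As $z_u$ is the coefficient of $u$ in $f$, these formulas recover $(J,z)$ from $I$.

Conversely, let $I\in C_Y$ and put $J=\{g\in R\mid xg\in I\}$. No leading monomial of $J$ lies in $Y'$. A homogeneous polynomial with leading monomial $x^iy^j$ involves only the monomials $x^{i+k\beta}y^{j-k\alpha}$ with $k\ge 0$, so it is divisible by $x^i$. Thus for each $u\notin Y'$ the ideal $J$ contains $f_{xu}(I)/x$, whose leading monomial is $u$. Hence $J\in C_{Y'}$. The polynomial $f=f_{y^r}(I)$ lies in $J$, and its monomials outside $Y'$ belong to $\{y^r\}\cup E$, so it has the form required in \eqref{eq:map}. The ideal $xJ+K[y]f$ is contained in $I$ and has the same colength, so it equals $I$. This proves the claim.

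Now let $K=\mbC$. The multiplication matrices of $R/I$ are read off the polynomials \eqref{eq:coordinates}. So the map \eqref{eq:map} and its inverse are regular, and $C_Y\cong\mbC^{h(Y)}$. For each monomial $u$, the monomials $v\le u$ span in $R/I$ a subspace of dimension $\#\{v\in Y(I)\mid v\le u\}$. These dimensions determine $Y(I)$, and they can only drop when $I$ specializes. Therefore the cells $C_Y\subset X_n$ can be listed so that the union of each initial segment is closed, and Section~\ref{subsection:charts} gives the formula for $P^{BM}_q(X_n)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{reflection}]
For $m=1$ the set $\Lambda$ is a point, so let $m\ge 2$. The coefficients of $F_b$ are polynomials in $q$, so we may take $q$ to be a prime power and $K=\mbF_q$.

Monomials of equal degree have equal colour. Hence a graded ideal splits as $I=\bigoplus_cI_c$, where $I_c$ lies in the span $R_c$ of the monomials of colour $c$. The diagram $Y(I)$ has $n_c=\dim R_c/I_c$ boxes of colour $c$, and by Lemma~\ref{cells}
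\begin{gather}\label{eq:count}
t^{e(b)}F_b=\sum_It^{\dim R/I},
\end{gather}
where $I$ runs over the graded ideals of finite colength with $n_{c-1}-n_c=b_c$ for all $c$.

Choose a colour $c$, and let $I_c$ vary while all other components of $I$ stay fixed. The graded spaces
$$
U=xI_{c-1}+yI_{c+1},\qquad W=\{f\in R_c\mid yf\in I_{c-1},\ xf\in I_{c+1}\}
$$
do not depend on $I_c$, and the condition that $I$ be an ideal is precisely $U\subset I_c\subset W$. Since all solutions of $xg+yg'=0$ have the form $(g,g')=(yf,-xf)$, the sequence
$$
0\to R_c/W\xrightarrow{\ f\mapsto(yf,-xf)\ }R_{c-1}/I_{c-1}\oplus R_{c+1}/I_{c+1}
\xrightarrow{\ (g,g')\mapsto xg+yg'\ }R_c/U\to K^{\delta}\to 0
$$
is exact. Here $K^\delta$ records the constant term: $\delta=1$ if $m\mid c$, and $\delta=0$ otherwise.

Fix a homogeneous basis of the finite-dimensional space $W/U$ and declare it orthonormal. Taking the orthogonal complement of $I_c/U$ is then an involution $I_c\mapsto I_c'$ on the graded subspaces between $U$ and $W$, and
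$$
\dim R_c/I_c+\dim R_c/I'_c=\dim R_c/U+\dim R_c/W=n_{c-1}+n_{c+1}+\delta.
$$
Doing this for each choice of the other components, we get an involution on all graded ideals of finite colength. It changes $n_c$, and hence the colength, by $b_c-b_{c+1}+\delta$. It changes $b$ by the rule
$$
\sigma_c\colon(b_c,b_{c+1})\mapsto(b_{c+1}-\delta,\,b_c+\delta),
$$
the other coordinates being fixed. By \eqref{eq:count}, the series $F_{\sigma_cb}$ is $F_b$ times a power of $t$. Both have non-zero constant terms, so $F_{\sigma_cb}=F_b$.

The maps $\sigma_1,\ldots,\sigma_{m-1}$ generate all permutations of the coordinates. Exchanging $b_1$ with $b_m$ and then applying $\sigma_m$ is the translation by $(1,0,\ldots,0,-1)$. The permutations of this vector generate $\Lambda$, so the group generated by the $\sigma_c$ is transitive on $\Lambda$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{far}]
By \eqref{eq:hook}, $h(Y)$ counts the pairs of a gap $p$ and a bead $p'=p+km$, $k\ge1$, such that $(p,p']$ contains $k\alpha$ beads. Take any gap $p$ and bead $p'=p+km>p$. They lie on the same runner $c$, so they correspond to a box $s$ of $Y_c$. This box has $l(s)+a(s)+1=k$, where $l$ and $a$ are measured in $Y_c$.

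On any runner $d$, all levels $\le b_d-N$ carry beads and all levels $>b_d+N$ carry gaps, because $|Y_d|\le N$. So the levels of $p$, of $p'$, and of all integers between them lie in $(b_c-N,b_c+N]$. By the assumption on $b$, at these levels the runners $1,\ldots,c-1$ carry only beads and the runners $c+1,\ldots,m$ carry only gaps. The interval $(p,p']$ meets each runner $k$ times, and it has $l(s)$ gaps on runner $c$. Therefore it contains $kc-l(s)$ beads.

As $0\le l(s)<k$, this number equals $k\alpha$ if and only if $c=\alpha$ and $l(s)=0$. Each row of $Y_\alpha$ has exactly one box with $l(s)=0$.
\end{proof}

\end{document}
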